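\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\EE{\mathbb E}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\bT{\mathbf T}
\def\one{\mathbf 1}
\def\rd{\mathrm d}
\def\vol{\operatorname{vol}}
\def\qed{\hfill$\blacksquare$\par}
\newcommand{\head}[1]{\par\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{A short proof of the Central Limit Theorem\\ for $(t,s)$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cP_m$ be a digital $(t_m,m,s)$-net in base $2$, $s\ge2$, and let $D(\cP_m\oplus T,Y)$ be its local discrepancy at a random point $Y$ after a random digital shift $T$. Levin proved that this variable, divided by its $L_2$ norm, is asymptotically standard Gaussian if $t_m\le\frac1{10}\log_2m$, and that its absolute moments converge if $t_m$ is bounded. We give a short elementary proof of both results under the single weaker condition
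$$4^{t_m}=o(m).$$
We also show that in every dimension $s\ge2$ the Gaussian limit can fail when $4^{t_m}/m\to\infty$.
\end{abstract}

\head{1. \ Introduction}

Let $\cP=(X_n)_{n=0}^{N-1}$ be points of $[0,1)^s$, always counted with multiplicity. For $Y=(y_1,\dots,y_s)$ put $B_Y=[0,y_1)\times\dots\times[0,y_s)$. The local {\bf discrepancy} of $\cP$ is
$$D(\cP,Y)=\#(\cP\cap B_Y)-Ny_1\cdots y_s .$$

We write $y=\sum_{a\ge1}\eta_a(y)2^{-a}$ for the binary expansion of $y\in[0,1)$; expansions ending in an infinite string of ones are excluded throughout. Keeping the first $m$ digits of $y$ gives $y^{(m)}$, and adding the digits of $x$ and $y$ modulo $2$ gives $x\oplus y$. Both operations act on vectors coordinatewise. The points $Y^{(m)}$, $Y\in[0,1)^s$, form a vector space over $\FF_2$, denoted by $\QQ^s(2^m)$. An {\it elementary interval} is a box $\prod_{i=1}^s[k_i2^{-d_i},(k_i+1)2^{-d_i})\subseteq[0,1)^s$ with integers $k_i,d_i\ge0$.

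\st{Definition 1.} {\it Let $0\le t\le m$. The points $(X_n)_{n=0}^{2^m-1}$ form a dyadic {\sf $(t,m,s)$-net} if each elementary interval of volume $2^{t-m}$ contains exactly $2^t$ of them. The net is {\sf digital} if $L(n):=X_n^{(m)}\oplus X_0^{(m)}$ is an $\FF_2$-linear function of the binary digits of $n$.}

\st{Definition 2.} {\it A sequence $(X_n)_{n\ge0}$ is a dyadic {\sf digital $(\bT,s)$-sequence} if every block $(X_{k2^m+n})_{n=0}^{2^m-1}$, $k,m\ge0$, is a digital $(\bT(m),m,s)$-net. For constant $\bT=t$ it is called a digital $(t,s)$-sequence.}

\medskip
These definitions cover the usual constructions by generating matrices (see [DiPi]). The first examples in all dimensions are due to Sobol' [So].

Let $\cP_m$ be a $(t,m,s)$-net. Let $T$ and $Y$ be independent and uniformly distributed on $\QQ^s(2^m)$ and $[0,1)^s$, respectively, and put
$$\cM_{s,p}(\cP_m)=\big(\EE\,|D(\cP_m\oplus T,Y)|^p\big)^{1/p},\qquad p>0 .$$
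Roth's theorem [Ro] gives $\cM_{s,2}(\cP_m)\gg m^{(s-1)/2}$. Averaging over digital shifts was introduced by Chen [Ch]. Skriganov [Skr] expanded the discrepancy in Rademacher functions and deduced that $\cM_{s,p}(\cP_m)\ll_p2^tm^{(s-1)/2}$. (Implied constants may always depend on $s$.) Levin [Le] found the limit law for digital nets: he proved Theorem~1 below for $t_m\le\frac1{10}\log_2m$, and Theorem~2 for bounded $t_m$. We prove the following.

\st{Theorem 1.} {\it Let $s\ge2$, and let $\cP_m$ be dyadic digital $(t_m,m,s)$-nets with $4^{t_m}=o(m)$. Then, for every real $w$,}
$$2^{-sm}\sum_{T\in\QQ^s(2^m)}\vol\Big\{Y:\frac{D(\cP_m\oplus T,Y)}{\cM_{s,2}(\cP_m)}<w\Big\}
\ \stackrel{m\to\infty}{\longrightarrow}\ \frac1{\sqrt{2\pi}}\int_{-\infty}^we^{-u^2/2}\,\rd u .$$

\st{Theorem 2.} {\it Under the same hypotheses, for every $p>0$,}
$$\Big(\frac{\cM_{s,p}(\cP_m)}{\cM_{s,2}(\cP_m)}\Big)^p
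\ \stackrel{m\to\infty}{\longrightarrow}\ \frac1{\sqrt{2\pi}}\int_{-\infty}^\infty|u|^pe^{-u^2/2}\,\rd u .$$

\st{Corollary 1.} {\it Let $s\ge2$, and let $(X_n)_{n\ge0}$ be a dyadic digital $(\bT,s)$-sequence with $4^{\bT(m)}=o(m)$. Then both conclusions hold for $(X_n)_{n=0}^{2^m-1}$ and, in dimension $s+1$, for $(n/2^m,X_n)_{n=0}^{2^m-1}$.}

\medskip
These statements correct three misprints in [Le]: a factor $|u|^p$ in the Gaussian distribution function, the missing exponent $p$ in Theorem~2, and the normalization by $\cM_{s,p}$ instead of $\cM_{s,2}$ in the corollary. The proofs use only that $T$ is independent of $Y$ and that $T^{(m)}$ is uniform. They therefore also apply when $T$ is uniform on $[0,1)^s$.

In particular, Levin's constant $1/10$ may be replaced by any constant below $1/2$. No constant above $1/2$ is admissible:

\st{Theorem 3.} {\it Let $s\ge2$, and let $t_m\le m$ be integers with $4^{t_m}/m\to\infty$. Then there are dyadic digital $(t_m,m,s)$-nets $\cP_m$, defined for all large $m$, for which the conclusion of Theorem~1 is false.}

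\medskip
Like [Le], we start from Skriganov's formula. Levin expands its coefficients in characters over the dual net, truncates the sum, and applies a martingale central limit theorem. His main work is a long case analysis of the conditional variance. We need none of these steps. With all variables except $y_s$ fixed, the formula is a weighted sum of independent signs, so its characteristic function is a product of cosines. The weights are controlled by one counting inequality, \eqref{orthant} below, and by the invariance of a digital net under its own translations. Theorem~1 then follows from L\'evy's continuity theorem, and Theorem~2 needs Khinchin's inequality in addition.

Normal limits for Rademacher polynomials with non-random coefficients were studied by de Jong [Jo], by Blei and Janson [BlJa], and by Nourdin, Peccati and Reinert [NPR]. We do not use their theorems, but the sums over paired quadruples in Lemma~4 are of the kind familiar from that work. We bound them by the argument of Schur's test.

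The plan is as follows. In \S2 we reprove Skriganov's formula. In \S3 we estimate its coefficients, and in \S4 we carry out the fourth moment computation. The theorems are deduced in \S5.

\head{2. \ Skriganov's formula.}

Everything in this section, including the change of variable $T\mapsto Z$, is due to Skriganov [Skr, \S\S4,\,5]. In \S\S2--4 we fix a digital $(t,m,s)$-net $\cP$ with $m\ge s\ge2$.

A digital shift permutes the elementary intervals of any given shape, so every shift $\cP'$ of $\cP$ is a $(t,m,s)$-net. Splitting or enlarging an elementary interval $U$, we get
\begin{equation}\label{net}
\#(\cP'\cap U)=2^m\vol U\ \text{ if }\vol U\ge2^{t-m},\qquad
\#(\cP'\cap U)\le2^t\ \text{ otherwise}.
\end{equation}

Let $I=\{0,1,\dots,m\}$. Put $r_0=1$, $\Pi_0=[0,1)$, and
$$r_a(y)=2\eta_a(y)-1,\qquad\Pi_a=[2^{-a},2^{1-a})\qquad(a\ge1).$$
For uniform $y$, the Rademacher functions $r_1(y),r_2(y),\dots$ are independent symmetric signs. For $A=(a_1,\dots,a_s)\in I^s$ and $Z=(z_1,\dots,z_s)\in\QQ^s(2^m)$ put
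\begin{gather*}
|A|=a_1+\dots+a_s,\qquad r_A(Y)=\prod_{i=1}^sr_{a_i}(y_i),\qquad\Pi_A=\Pi_{a_1}\times\dots\times\Pi_{a_s},\\
\lambda_A=\lambda_A(Z)=\#\big((\cP\oplus Z)\cap\Pi_A\big)-2^m\vol\Pi_A .
\end{gather*}
Here $\Pi_A$ is an elementary interval of volume $2^{-|A|}$, and $\lambda_A(Z)$ depends only on the first $a_i$ digits of each $z_i$.

From now on $Z=T^{(m)}\oplus Y^{(m)}$. This point is uniform on $\QQ^s(2^m)$ for each fixed $Y$, so {\it $Z$ and $Y$ are independent}.

\st{Lemma 1.} {\it Let $S=\sum_{A\in I^s}\lambda_A(Z)\,r_A(Y)$. Then}
$$|D(\cP\oplus T,Y)-2^{-s}S|\le s2^{t+1}.$$

\st{Proof.} For $1\le a\le m$, the relation $x\oplus y^{(m)}\in\Pi_a$ says that the digits of $x$ and $y$ first differ in position $a$. In that case $\one_{[0,y)}(x)=\eta_a(y)=(1+r_a(y))/2$. Hence $\frac12\sum_{a\in I}\one_{\Pi_a}(x\oplus y^{(m)})r_a(y)$ equals $\one_{[0,y)}(x)$ if $x^{(m)}\ne y^{(m)}$, and equals $1/2$ otherwise. Multiplying over the coordinates, we see that
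$$g(X)=\one_{B_Y}(X)-2^{-s}\sum_{A\in I^s}\one_{\Pi_A}(X\oplus Y^{(m)})\,r_A(Y)$$
satisfies $|g|\le1$ and vanishes outside the $s$ slabs $\{X:x_i^{(m)}=y_i^{(m)}\}$. Each slab has volume $2^{-m}$ and, by \eqref{net}, contains at most $2^t$ points of $\cP\oplus T$. Therefore
$$|D(\cP\oplus T,Y)-2^{-s}S|=\Big|\sum_{X\in\cP\oplus T}g(X)-2^m\int_{[0,1)^s} g(X)\,\rd X\Big|\le s(2^t+1),$$
which gives the assertion. \qed

\head{3. \ Auxiliary lemmas.}

We put
$$Q=\sum_{A\in I^s}\lambda_A^2,\qquad\sigma^2=\EE Q,\qquad H=2^{2s+t+1},\qquad\Delta=H^2(m+1)^{s-2}.$$
The functions $r_A$ are orthonormal, so $\EE S^2=\sigma^2$. For $b\in I$ let
$$K_b=\{A\in I^s:\ a_s\ge b,\ \ a_1+\dots+a_{s-1}+b>m-t\}.$$

\st{Lemma 2.} {\it The following hold for every $Z$.

{\rm(a)} If one coordinate of $A$ runs over $I$ and the others are fixed, then $\sum|\lambda_A|\le H$.

{\rm(b)} $\sum_{A\in K_b}\lambda_A^2\le\Delta$ for every $b\in I$.

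{\rm(c)} $Q\ge\frac14\binom m{s-1}$.}

\st{Proof.} Write $A\ge B$ if $a_i\ge b_i$ for all $i$. We claim that
\begin{equation}\label{orthant}
\sum_{A\ge B}|\lambda_A|\le H\qquad\text{whenever }B\in I^s,\ |B|>m-t .
\end{equation}
Indeed, all the boxes $\Pi_A$ with $A\ge B$ lie in the elementary interval $U=[0,1)^s\cap\prod_i[0,2^{1-b_i})$. We have $2^m\vol U\le2^{s+t}$, so by \eqref{net} $U$ contains at most $2^{s+t}$ points of $\cP\oplus Z$. Since $\Pi_1,\Pi_2,\dots$ are disjoint, no point belongs to more than $2^s$ boxes $\Pi_A$. Thus the sum is at most $2^s(2^{s+t}+2^{s+t})=H$.

(a) By \eqref{net}, $\lambda_A=0$ for $|A|\le m-t$. If any indices remain, apply \eqref{orthant} with $B$ the smallest of them.

(b) Divide $K_b$ into at most $(m+1)^{s-2}$ classes according to $a_2,\dots,a_{s-1}$. Let $a^*$ be the least value of $a_1$ in a class. Every $A$ in the class satisfies $A\ge B:=(a^*,a_2,\dots,a_{s-1},b)$, and $|B|>m-t$. By \eqref{orthant}, the class contributes at most $H^2$.

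(c) We use Roth's choice of scale, as in [Skr]. If $|A|=m+1$, then $\lambda_A$ is an integer minus $1/2$, so $\lambda_A^2\ge1/4$. There are $\binom m{s-1}$ such $A\in I^s$ with positive coordinates. \qed

\medskip
By (c),
\begin{equation}\label{delta}
\delta:=\Delta/\sigma^2\ll4^t/m .
\end{equation}
The next lemma is the only one which uses that $\cP$ is digital. Theorem~1 needs only the case $q=2$.

\st{Lemma 3.} {\it For every integer $q\ge2$,}
$$\EE Q^q\le\sigma^{2q}+q^2\Delta\,\EE Q^{q-1}.$$

\st{Proof.} For $b\in I$, consider the linear map $\pi_b(Z)=(z_1,\dots,z_{s-1},z_s^{(b)})$ on $\QQ^s(2^m)$. We first show that
\begin{equation}\label{indep}
\lambda_A(Z)\text{ is independent of }\pi_b(Z)\quad\text{if }\ a_1+\dots+a_{s-1}+b\le m-t .
\end{equation}
Take any $W\in\QQ^s(2^m)$. The points $L(n)$ of Definition~1 form a $(t,m,s)$-net. Hence one of them, say $X$, lies in the elementary interval with sides $2^{-a_1},\dots,2^{-a_{s-1}},2^{-b}$ that contains $W$. Put $W'=(w_1,\dots,w_{s-1},x_s)$. Then, for all $Z$,
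$$\lambda_A(Z\oplus W')=\lambda_A(Z\oplus X)=\lambda_A(Z).$$
The first equality holds because $W'$ and $X$ agree in all the digits on which $\lambda_A$ depends. The second holds because, by linearity, the shift by $X$ permutes the points $X_n^{(m)}$. Moreover, $\pi_b(W')=\pi_b(W)$. So the shift by $W'$ maps the fibre of $\pi_b$ through $0$ onto the fibre through $W$ and preserves $\lambda_A$. Thus $\lambda_A$ has the same distribution on every fibre, which is \eqref{indep}.

Now expand $Q^q=\sum\lambda_{A_1}^2\cdots\lambda_{A_q}^2$, and let $b_j$ be the last coordinate of $A_j$. Call $(A_1,\dots,A_q)$ {\it separated} if $A_j\notin K_{b_k}$ for all $j\ne k$. For given $j\ne k$, the tuples with $A_j\in K_{b_k}$ contribute at most $\Delta Q^{q-1}$: sum over $A_j$ first and use Lemma~2(b). Hence the tuples that are not separated contribute at most $q^2\Delta Q^{q-1}$.

Reorder a separated tuple so that $b_1\ge\dots\ge b_q$. Then $\lambda_{A_2},\dots,\lambda_{A_q}$ are functions of $\pi_{b_2}(Z)$. Since $b_1\ge b_2$ and $A_1\notin K_{b_2}$, \eqref{indep} shows that $\lambda_{A_1}$ is independent of $\pi_{b_2}(Z)$. By induction, $\EE\prod_j\lambda_{A_j}^2=\prod_j\EE\lambda_{A_j}^2$. So the separated tuples contribute at most $\sigma^{2q}$ to $\EE Q^q$. \qed

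\head{4. \ Fourth moment estimates.}

Grouping the terms of $S$ by the last coordinate of $A$, we write
$$S=\sum_{a\in I}c_a\,r_a(y_s),\qquad c_a=\sum_{A:\,a_s=a}\lambda_A\prod_{i<s}r_{a_i}(y_i),$$
and put
$$V=\sum_{a\in I}c_a^2,\qquad F=\sum_{a\in I}c_a^4 .$$
Let $\EE_Y$ denote the mean over $Y$ with $Z$ fixed. By orthonormality, $\EE_YV=Q$.

\st{Lemma 4.} {\it For every $Z$,}
$$\EE_YV^2\le Q^2+3^s\Delta Q,\qquad\EE_YF\le3^s\Delta Q .$$

\st{Proof.} Let $J=(J_1,J_2,J_3)$ be one of the $3^s$ ordered partitions of $\{1,\dots,s\}$ into three possibly empty parts. Call $J$ {\it mixed} if at least two parts are non-empty. A quadruple of indices has {\it type} $J$ if, with coordinates grouped according to $J$, it has the form
$$A_1=(u,v,w),\quad A_2=(u,v',w'),\quad A_3=(u',v,w'),\quad A_4=(u',v',w).$$
That is, on $J_k$ the index $A_1$ agrees with $A_{k+1}$, and the other two indices agree with each other. A quadruple may have several types. We claim that
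\begin{equation}\label{mixed}
\sum_{\text{type }J}|\lambda_{A_1}\lambda_{A_2}\lambda_{A_3}\lambda_{A_4}|\le\Delta Q\qquad\text{for mixed }J .
\end{equation}
After permuting $A_2,A_3,A_4$, we may assume that $d=\#J_1$ satisfies $0<d<s$. Use $|\lambda_{A_1}\lambda_{A_4}|\le(\lambda_{A_1}^2+\lambda_{A_4}^2)/2$. The substitution $u\leftrightarrow u'$, $v\leftrightarrow v'$ exchanges $A_1$ with $A_4$ and $A_2$ with $A_3$, so the two halves have equal sums. Hence the left side of \eqref{mixed} is at most
$$\sum_{u,v,w}\lambda_{(u,v,w)}^2\sum_{v',w'}|\lambda_{(u,v',w')}|\sum_{u'}|\lambda_{(u',v,w')}| .$$
By Lemma~2(a), this is at most $Q\cdot H(m+1)^{s-d-1}\cdot H(m+1)^{d-1}=\Delta Q$, as claimed.

The mean of a product of four of the functions $r_0,r_1,\dots$ is $1$ if their subscripts split into two pairs of equal numbers, and is $0$ otherwise. Therefore $\EE_YV^2$ is the sum of $\lambda_{A_1}\lambda_{A_2}\lambda_{A_3}\lambda_{A_4}$ over the quadruples that have some type $J$ with $s\in J_1$. Those with $A_1=A_2$ and $A_3=A_4$ give $Q^2$. For all the others $J_1\ne\{1,\dots,s\}$, so $J$ is mixed, and \eqref{mixed} gives the first bound.

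Likewise, $\EE_YF$ is the sum over the quadruples that have some type and whose four last coordinates are equal. Here $s$ may be placed in any part of $J$. Placing it in a part that does not contain $1$ makes $J$ mixed, and \eqref{mixed} gives the second bound. \qed

\head{5. \ Proofs of the theorems.}

\st{Proof of Theorem 1.} Take $\cP=\cP_m$ and $t=t_m$. By \eqref{delta}, $\delta\to0$. Since $\EE V=\sigma^2$, Lemma~4 and Lemma~3 with $q=2$ give
\begin{equation}\label{conc}
\EE(V/\sigma^2-1)^2\le(4+3^s)\delta,\qquad\EE F/\sigma^4\le3^s\delta .
\end{equation}
Fix a real $\xi$ and put $u_a=\xi c_a/\sigma$. The $u_a$ depend only on $Z,y_1,\dots,y_{s-1}$. Integrating over $y_s$ first, we obtain
$$\EE\,e^{i\xi S/\sigma}=\EE\Big(e^{iu_0}\prod_{a=1}^m\cos u_a\Big).$$
For real $u$ we have $|e^{iu}-\cos u|\le|u|$ and $|\cos u-e^{-u^2/2}|\le u^4$. All factors have modulus at most $1$, so we may replace them one at a time by $e^{-u_a^2/2}$. This gives
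\begin{align*}
\Big|e^{iu_0}\prod_{a=1}^m\cos u_a-e^{-\xi^2/2}\Big|
&\le|u_0|+\sum_{a\in I}u_a^4+\big|e^{-\xi^2V/(2\sigma^2)}-e^{-\xi^2/2}\big|\\
&\le|\xi|(F/\sigma^4)^{1/4}+\xi^4F/\sigma^4+\xi^2|V/\sigma^2-1| .
\end{align*}
By \eqref{conc}, the mean of the right side tends to $0$. By L\'evy's continuity theorem, $S/\sigma$ converges weakly to $\cN(0,1)$.

By Lemma~1, $|2^sD(\cP_m\oplus T,Y)-S|\le H\le\sqrt\delta\,\sigma$. Since $\EE S^2=\sigma^2$, it follows that $2^s\cM_{s,2}(\cP_m)/\sigma\to1$. Hence, uniformly in $T$ and $Y$,
\begin{equation}\label{final}
G_m:=\frac{D(\cP_m\oplus T,Y)}{\cM_{s,2}(\cP_m)}=(1+o(1))\frac S\sigma+o(1),
\end{equation}
and $G_m$ has the same weak limit. \qed

\st{Proof of Theorem 2.} We use Khinchin's inequality in $s$ variables (see [St, Appendix~D] or [Skr, (3.8)]).

\st{Theorem A.} {\it For every integer $q\ge1$ there is a constant $C=C(q,s)$ such that $\EE_Y\big(\sum_{A\in I^s}\alpha_Ar_A(Y)\big)^{2q}\le C\big(\sum_{A\in I^s}\alpha_A^2\big)^q$ for all $m$ and all real $\alpha_A$.}

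\medskip
Thus $\EE(S/\sigma)^{2q}\le C\,\EE(Q/\sigma^2)^q$. By Lemma~3 and induction on $q$, the right side stays bounded as $m\to\infty$. By \eqref{final}, each even moment of $G_m$ is bounded, so the variables $|G_m|^p$ are uniformly integrable. Together with Theorem~1, this shows that $\EE|G_m|^p$ tends to the $p$-th absolute moment of $\cN(0,1)$. \qed

\st{Proof of Corollary 1.} The first point set is a digital $(\bT(m),m,s)$-net. For the second, put $t_m=\max_{k\le m}\bT(k)$, so that $4^{t_m}=o(m)$. Consider an elementary interval in $[0,1)^{s+1}$ of volume $2^{t_m-m}$ whose first side has length $2^{-d}$. This side selects a block of $2^{m-d}$ points $X_n$, which is a $(\bT(m-d),m-d,s)$-net. By \eqref{net}, exactly $2^{t_m}$ of them lie in the product of the other sides. So the second set is a $(t_m,m,s+1)$-net. It is digital because the digits of $n/2^m$ are those of $n$. Now apply Theorems~1 and~2. \qed

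\st{Proof of Theorem 3.} By [So], there is $t_*=t_*(s)$ such that a digital $(t_*,k,s)$-net $\cS_k\subset\QQ^s(2^k)$ exists for every $k\ge t_*$. A net remains a net when $t$ is increased, so we may assume that $t_m\le m/2$. Put $h=t_m-t_*$ and $k=m-h$, and stack $2^h$ compressed copies of $\cS_k$:
$$\cP_m=\big\{(x_1,\dots,x_{s-1},2^{-h}(j+x_s)):\ X\in\cS_k,\ 0\le j<2^h\big\}.$$
Let $U$ be an elementary interval of volume $2^{t_m-m}=2^{t_*-k}$. If $U$ meets one of the $2^h$ layers, then stretching that layer to the unit cube turns the intersection into an elementary interval of volume at least $2^{t_*-k}$. By \eqref{net}, $\cP_m$ is a $(t_m,m,s)$-net. It is digital because the digits of its points are those of $j$ and $X$.

The first $h$ digits of the last coordinate of $T$ only permute the layers. Deleting them gives a shift $T^*$ whose $k$-digit truncation is uniform. Counting layer by layer, we get
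$$D(\cP_m\oplus T,Y)=\lfloor2^hy_s\rfloor D_1+D_2 .$$
Here $D_1$ is the discrepancy at $(y_1,\dots,y_{s-1})$ of the projection of $\cS_k\oplus T^*$ to the first $s-1$ coordinates, and $D_2$ is the discrepancy of $\cS_k\oplus T^*$ at $(y_1,\dots,y_{s-1},\{2^hy_s\})$. The projection of $\cS_k$ is a digital $(t_*,k,s-1)$-net.

Lemmas~1 and~2(a) give $\|D_2\|_2\ll m^{(s-1)/2}$. We also have $\|D_1\|_2\gg m^{(s-2)/2}$. For $s\ge3$ this follows from Lemmas~1 and~2(c), and for $s=2$ from $\operatorname{dist}(2^ky_1,\mathbb Z)\le|D_1|\le2^{t_*}$. Since $2^h/\sqrt m\to\infty$,
$$\|D(\cP_m\oplus T,Y)-2^hy_sD_1\|_2\le\|D_1\|_2+\|D_2\|_2=o(2^h\|D_1\|_2).$$
As $y_s$ is independent of $D_1$, the normalized discrepancy differs from $\sqrt3\,y_sD_1/\|D_1\|_2$ by $o(1)$ in $L_2$. For $s=2$ the latter variables are uniformly bounded. For $s\ge3$, Theorem~1 shows that they converge weakly to $\sqrt3\,y_sG$, where $G$ is standard Gaussian and independent of $y_s$; this limit has fourth moment $27/5\ne3$. In neither case is there convergence to $\cN(0,1)$. \qed

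\end{document}
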